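\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Origin of the KM Phase from a Calculable Vacuum Phase\\[2mm]
without a Strong CP Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that CP can be an exact symmetry of the Lagrangian, be broken by
the vacuum at the weak scale, and appear at tree level only through the CKM
matrix. We build a model with three Higgs doublets, no other new field, and a
softly broken $Z_5$ family symmetry. An accidental symmetry of the potential
fixes the vacuum phase to be $\pi/2$, and ten real Yukawa parameters reproduce
the quark masses and the CKM matrix. The neutral scalars are CP eigenstates with
real couplings. Those which must remain light conserve down-type flavour, up to
effects of one doublet that may be arbitrarily heavy. The strong CP angle
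vanishes at tree level, is of order $10^{-12}$ or less at one loop for typical
parameters, and is proportional to all orders to a flavour factor of order
$10^{-9}$. Two doublets with an abelian symmetry cannot give such a model.
\end{abstract}

All CP violation seen so far is described by the Kobayashi--Maskawa (KM) phase
\cite{KM}, whose origin the Standard Model leaves open. Lee showed that with two
Higgs doublets CP can be broken by the vacuum \cite{Lee}. With natural flavour
conservation, however, the CKM matrix then stays real \cite{Branco}. Wu
\cite{Wu} used approximate family symmetries instead, and found that one vacuum
phase produces four types of CP violation: complex diagonal Yukawa couplings
(I), complex flavour-changing ones (II), the KM phase (III), and
scalar--pseudoscalar mixing (IV). In his model the vacuum phase is a free
parameter, CP is also broken softly, and the strong CP angle $\bar\theta$ is
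left aside. Experiment has since found type III at full strength and no sign of
the others, and it requires $|\bar\theta|\lesssim10^{-10}$ \cite{nEDM}.

Later work follows two lines. In the first, CP is broken spontaneously. Some new
scalars are then necessarily light, for any number of doublets \cite{MNQ}.
Realistic two-doublet models exist, but their scalar sector violates CP and
nothing protects $\bar\theta$. Their down-type flavour-changing couplings are
either present \cite{NBB} or removed by assumption \cite{NTZ,MY}. In the second
line, which goes back to \cite{early}, a family symmetry keeps $\bar\theta$
small. The $Z_3$ two-doublet models of \cite{FL,Hall} have type III alone and
$\bar\theta=0$ through one loop, but they break CP explicitly, by the arbitrary
phase of a mass term. Closest to our aim is Lavoura's three-doublet model
\cite{Lav}, where the spontaneous breaking of a non-standard CP leaves the
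scalar self-interactions CP conserving. Its Yukawa couplings contain free
phases, and the strong CP problem is only attenuated. Other spontaneous
solutions use heavy quarks \cite{NB}, or flavons and supersymmetry \cite{AHSS}.

In this paper we obtain the advantages of both lines in one renormalizable
model. CP is broken only spontaneously, the vacuum phase is calculable, only
type III occurs at tree level, and the symmetries protect both $\bar\theta$ and
the flavour couplings of the light scalars. We know of no earlier doublet model
with all these properties. Calculable phases were introduced in \cite{BGG}, and
the use of $\pi/2$ in quark mass matrices is discussed in \cite{AHSS,AFHM}. The
$Z_5$ symmetry of three doublets was studied in \cite{IN}, and our
block-triangular mass matrices resemble those of \cite{FL}. The new ingredient
is an accidental symmetry that makes the vacuum phase invisible to the scalars
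but not to the quarks.

The model rests on two assumptions. First, CP is exact, so that all couplings
are real. Second, there is a $Z_5$ symmetry with charges
\begin{equation}
\begin{array}{ccc|ccc|cc|cc}
\phi_1&\phi_2&\phi_3&Q_1&Q_2&Q_3&u_{R1},u_{R2}&t_R&d_{R1},d_{R2}&b_R\\ \hline
1&-1&0&1&-1&2&0&1&0&-2
\end{array}
\end{equation}
broken softly by one mass term of charge $\pm2$. The lepton doublets have charge
0 and the lepton singlets charge 1, so the leptons couple to $\phi_2$ only.
Every coupling allowed by these assumptions is included.

The bilinears $\phi_a^\dagger\phi_b$ have charges $0,\pm1,\pm2$. A quartic term
is therefore invariant only if its charges add up to zero as integers, and the
most general potential is
\begin{align}
U={}&\sum_a m_a^2\,\phi_a^\dagger\phi_a-\mu^2(\phi_1^\dagger\phi_2+{\rm H.c.})
+\sum_{a\le b}\lambda_{ab}(\phi_a^\dagger\phi_a)(\phi_b^\dagger\phi_b)
\nonumber\\
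&+\sum_{a<b}\lambda'_{ab}|\phi_a^\dagger\phi_b|^2
+\kappa\,[(\phi_3^\dagger\phi_1)(\phi_3^\dagger\phi_2)+{\rm H.c.}] .
\label{pot}
\end{align}
This form is closed under renormalization. Counterterms of dimension four are
$Z_5$ invariant. Those of dimension two are at most linear in $\mu^2$, so they
have charge $0$ or $\pm2$, whereas $\phi_3^\dagger\phi_{1,2}$ have charge
$\pm1$. Hence $U$ is even in $\phi_3$, although this was not imposed. We take
$\kappa\mu^2>0$, and choose the sign of $\phi_1$ so that both factors are
positive. The following fact then holds.

{\it At every neutral local minimum with three non-zero vacuum expectation
values, up to a hypercharge rotation,}
\begin{equation}
\langle\phi_1^0,\phi_2^0,\phi_3^0\rangle=(v_1,\ v_2,\ \pm i v_3),\qquad v_a>0 .
\label{vev}
\end{equation}
{\it For an open set of parameters these are the only global minima, and no
physical scalar is massless.}

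To prove it, let $\vartheta_a$ be the phases of the vacuum. They enter $U$ only
through
\[
-2\mu^2v_1v_2\cos(\vartheta_1-\vartheta_2)
+2\kappa v_1v_2v_3^2\cos(\vartheta_1+\vartheta_2-2\vartheta_3).
\]
The two angles are independent, so each term is at its own minimum, which gives
(\ref{vev}). For the second part, put $v_{12}^2=v_1^2+v_2^2$,
$e=(v_2,-v_1,0)/v_{12}$ and $M^2=\mu^2v_{12}^2/(v_1v_2)$. Up to a constant, a
special case of (\ref{pot}) is
\begin{align}
U_0={}&\sum_{a,b}\Lambda_{ab}(\phi_a^\dagger\phi_a-v_a^2)(\phi_b^\dagger\phi_b-v_b^2)
+\kappa v_1v_2\left|\frac{\phi_3^\dagger\phi_1}{v_1}
+\frac{\phi_2^\dagger\phi_3}{v_2}\right|^2\nonumber\\
&+M^2|e\cdot\phi|^2
+\lambda'\sum_{a<b}\left[(\phi_a^\dagger\phi_a)(\phi_b^\dagger\phi_b)
-|\phi_a^\dagger\phi_b|^2\right],
\label{sos}
\end{align}
with $\Lambda$ positive definite and $\lambda'>0$. All four terms are
non-negative, and they vanish together only on the two gauge orbits
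(\ref{vev}). The Hessian is positive transverse to these orbits: $\Lambda$ lifts
the moduli, $\kappa$ and $M^2$ the two phases, and $\lambda'$ the charged
directions. The quartic part is strictly positive. After a small change of
parameters the global minima therefore stay near these orbits, and there is just
one minimum near each. Being unique, it is neutral, so it again has the form
(\ref{vev}). This completes the proof.

We take the upper sign, with $v^2=\sum v_a^2=(174\ {\rm GeV})^2$, and write
\[
\phi_a=e^{i\vartheta_a}\big(\phi_a^+,\ v_a+(\sigma_a+i\eta_a)/\sqrt2\big)^T,
\qquad \vartheta_a=(0,0,\pi/2).
\]
The factor $i$ in $\phi_3$ only reverses the sign of $\kappa$. Thus the bosonic
sector conserves CP in this vacuum: the $\sigma_a$ do not mix with the $\eta_a$,
and the charged mass matrix is real. The free matrix $\Lambda$ can be chosen so
that one scalar has mass 125 GeV and Standard Model couplings.

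We now turn to the quarks. With $j=1,2$ summed, the allowed Yukawa interactions
are
\begin{align}
-L_Y={}&(x^d_{1j}\bar Q_1\phi_1+x^d_{2j}\bar Q_2\phi_2)\,d_{Rj}
+(y_{2b}\bar Q_2\phi_1+y_{3b}\bar Q_3\phi_2)\,b_R\nonumber\\
&+(x^u_{1j}\bar Q_1\tilde\phi_2+x^u_{2j}\bar Q_2\tilde\phi_1)\,u_{Rj}
+(y_{1t}\bar Q_1\tilde\phi_3+y_{3t}\bar Q_3\tilde\phi_2)\,t_R+{\rm H.c.}
\label{yuk}
\end{align}
Rotations of $u_{Rj}$ and $d_{Rj}$ leave ten real parameters. The coupling
$y_{1t}$ breaks the accidental parity of $\phi_3$. A closed chain of couplings
$Q_1\to Q_2\to Q_3\to Q_1$ carries the phase of
$(\phi_2^\dagger\phi_1)^2(\phi_2^\dagger\phi_3)$. This $Z_5$ invariant is
imaginary in the vacuum, and it cannot occur in $U$ because it has dimension
six. This is the mechanism of the model.

The mass matrices are
\begin{equation}
M_d=\begin{pmatrix}X_d&\begin{matrix}0\\ \epsilon_dn_d\end{matrix}\\ 0&n_d\end{pmatrix},
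\qquad
M_u=\begin{pmatrix}X_u&\begin{matrix}-i\epsilon_un_u\\ 0\end{matrix}\\ 0&n_u\end{pmatrix}
=P\hat M_uP^\dagger ,
\label{mass}
\end{equation}
where $X_{u,d}$ are real $2\times2$ blocks, $\epsilon_{u,d}$ and $n_{u,d}$ are
real, $P={\rm diag}(1,1,i)$, and $\hat M_u$ is real. For any values of the
fields, whatever their phases,
\begin{equation}
\det M_u\det M_d=|\phi_1^0|^2\,|\phi_2^0|^4\;y_{3t}\,y_{3b}\det x^u\det x^d .
\label{det}
\end{equation}
Hence $\bar\theta$ is $0$ or $\pi$ at tree level. We choose the sign that gives
$0$.

Let $H_d=M_dM_d^T$ and $\hat H_u=\hat M_u\hat M_u^T$. They satisfy
$(H_d)_{13}=(\hat H_u)_{23}=0$. Conversely, factorization into upper triangular
matrices shows that any real positive matrices with these zeros come from
(\ref{mass}). If the orthogonal matrices $O_d$ and $O_u$ diagonalize them, the
CKM matrix is
\begin{equation}
V=O_u^T\,{\rm diag}(1,1,-i)\,O_d .
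\label{ckm}
\end{equation}
Although its phase is fixed and $O_{u,d}$ are constrained, this form fits the
data. We use \cite{PDG}
\[
|V_{us}|=0.2250,\quad |V_{ub}|=0.00373,\quad |V_{td}|=0.00858,\quad
\tau\equiv\sqrt{1-|V_{tb}|^2}=0.0420,
\]
and the masses at $m_Z$ \cite{HZ}: $m_{c,t}=0.62,\,168$ GeV and
$m_{d,s,b}=0.0027,\,0.053,\,2.84$ GeV.

{\it There are real couplings that reproduce the six quark masses exactly, and
the CKM matrix to $2\times10^{-4}$ in every entry and to $10^{-5}$ in its third
row and column.} These differences are well below the experimental errors on
$|V_{us}|$ and $|V_{ub}|$.

To see this, let $R_{ij}(\theta)$ be the rotation with $\sin\theta$ in the $ij$
entry. Put $s_f=\sin\theta_f$, $c_f=\cos\theta_f$ and
\[
O_u=R_{12}(\psi_u)R_{13}(\theta_u)R_{12}(-\chi_u),\qquad
O_d=R_{12}(\psi_d)R_{23}(\theta_d)R_{12}(\chi_d).
\]
Let $h^f$ be the diagonal matrix of the two light squared masses, rotated by the
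last factor of $O_f$. The two zeros hold if
\[
\tan\psi_u=-\frac{h^u_{12}}{c_u(m_t^2-h^u_{11})},\qquad
\tan\psi_d=\frac{h^d_{12}}{c_d(m_b^2-h^d_{22})}.
\]
Since $|h^u_{12}|\le m_c^2/2$ and $|h^d_{12}|\le m_s^2/2$, the angle
$\psi=\psi_d-\psi_u$ obeys $|\psi|<2\times10^{-4}$ for the small $\theta_f$
found below. Now
\[
V=R_{12}(\chi_u)R_{13}(-\theta_u)R_{12}(\psi)P^\dagger R_{23}(\theta_d)R_{12}(\chi_d).
\]
Setting $\psi=0$ changes any entry by at most $|\psi|$, the third column by at
most $|\psi|s_d$, and the third row by at most $|\psi|s_u$. It is therefore
enough to fit the data exactly at $\psi=0$, where $|V_{tb}|=c_uc_d$ and
\begin{align}
V_{ub}&=s_d\sin\chi_u+is_uc_d\cos\chi_u,\qquad
V_{td}=s_u\cos\chi_d-ic_us_d\sin\chi_d,\nonumber\\
V_{us}&=c_u\cos\chi_u\sin\chi_d+c_d\sin\chi_u\cos\chi_d
-is_us_d\cos\chi_u\cos\chi_d .
\label{entries}
\end{align}
For each $s_u$ with $0\le s_uc_d\le|V_{ub}|$, we fit $|V_{tb}|$ by $\theta_d$,
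and $|V_{ub}|$ and $|V_{td}|$ by
\[
\sin^2\chi_u=\frac{|V_{ub}|^2-s_u^2c_d^2}{\tau^2-2s_u^2c_d^2},\qquad
\sin^2\chi_d=\frac{|V_{td}|^2-s_u^2}{\tau^2-2s_u^2},\qquad \chi_{u,d}\ge0 .
\]
By (\ref{entries}), $|V_{us}|$ differs from $\sin(\chi_u+\chi_d)$ by less than
$0.002$. That sine equals $0.290$ at $s_u=0$ and $0.185$ at the other end of the
interval. By continuity $|V_{us}|=0.2250$ somewhere in between. The four moduli
determine $V$ up to rephasing and complex conjugation, and the two vacua give
the two conjugate matrices. This proves the statement.

Substitution gives
\begin{equation}
\epsilon_u\simeq s_u\simeq0.0034,\quad \epsilon_d\simeq s_d\simeq0.042,\quad
\chi_u\simeq0.037,\quad \chi_d\simeq0.19 ,
\label{num}
\end{equation}
with $n_u\simeq m_t$ and $n_d\simeq m_b$. The imaginary entry of $M_u$ has a
simple meaning: $\epsilon_u\simeq|V_{ub}|\sin\gamma$ is the height of the
unitarity triangle. We shall also need $K_u=(\hat H_u)_{12}$ and
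$K_d=(H_d)_{12}$, for which $|K_u|\simeq0.014$ GeV$^2$ and
$|K_d|\simeq5\times10^{-4}$ GeV$^2$.

{\it The scalar couplings of the quarks} now follow. Any scalar mass eigenstate
is a real unit vector $w_a$ in the space of the $\sigma_a$, the $\eta_a$ or the
$\phi_a^+$. Put $r_a=w_a/v_a$, and let $E_{ij}$ be the matrix with a single
entry 1 in position $ij$. By (\ref{yuk}), the state couples to $d_R$ and $u_R$
through $A_dM_d$ and $A_uM_u$, where
\begin{align}
A_d&={\rm diag}(r_1,r_2,r_2)+(r_1-r_2)\,\epsilon_dE_{23},\nonumber\\
A_u&={\rm diag}(r_2,r_1,r_2)-i(r_3-r_2)\,\epsilon_uE_{13} .
\label{A}
\end{align}
We have omitted the usual factors $1/\sqrt2$ and $\pm i/\sqrt2$ of the neutral
states. The main consequences are the following.

1) The four mechanisms of \cite{Wu} are separated. Both $A_d$ and
$P^\dagger A_uP$ are real, and the mass basis is then reached by real rotations.
At tree level we therefore have:

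{\bf Type I} is absent. All diagonal couplings are real.

{\bf Type II} is absent. Flavour-changing neutral couplings exist, but they are
real in the phase convention (\ref{ckm}).

{\bf Type III} has its observed strength. The couplings of $W^\pm$ and of the
charged scalars are complex only through $V$.

{\bf Type IV} is absent, since the $\sigma_a$ and $\eta_a$ do not mix.

2) The light scalars have very little flavour violation. Raising $\mu^2$ at
fixed $v_a$ and fixed quartic couplings adds the term $M^2|e\cdot\phi|^2$. Each
mass matrix is thus $M^2ee^T+\Delta$, with $\Delta$ of order $v^2$ and
independent of $M$. For $M\gg v$ one doublet is heavy, while one charged and
three neutral states stay light, as required by \cite{MNQ}. A light state of
mass $m$ satisfies $M^2\,e\cdot w=e^T(m^2-\Delta)w$, so that
\[
r_1-r_2=\frac{v_{12}}{v_1v_2}\,e\cdot w=O(v/M^2).
\]
Up to such terms, (\ref{A}) gives the following couplings in the mass basis:
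\begin{equation}
\text{down:}\ \ r_2m_k\delta_{jk},\qquad
\text{up:}\ \ r_2m_k\delta_{jk}+(r_3-r_2)\,\epsilon_u(O_u)_{1j}(O_u)_{3k}\,m_k .
\label{light}
\end{equation}
The light neutral scalars thus conserve down-type flavour. In units of
$r_3-r_2$, their up-type couplings have the magnitudes
\begin{gather*}
\bar u_Lt_R:\ \epsilon_um_t\simeq0.57\ {\rm GeV},\qquad
\bar c_Lt_R:\ \epsilon_u\chi_um_t\simeq0.02\ {\rm GeV},\\
\bar u_Lc_R:\ \epsilon_u^2\chi_um_c\simeq3\times10^{-7}\ {\rm GeV},
\end{gather*}
and the other off-diagonal entries are smaller still. A similar pattern is
chosen by hand in \cite{MY}. Here it follows from (\ref{yuk}) and (\ref{num}).
Apart from these couplings, the light sector is the two-doublet model in which
all fermions couple to one doublet, with a $Z_2$-symmetric potential and
$\tan\beta=v_{12}/v_3$.

3) The one-loop strong CP angle can be found in closed form. As in
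\cite{FL,Hall}, it is
$\bar\theta_1={\rm Im\,Tr}(M_u^{-1}\delta M_u+M_d^{-1}\delta M_d)$, with the
mass corrections taken at zero momentum.

{\it Let $k=1,2$ label the charged scalars, with masses $m_k$. Then}
\begin{equation}
\bar\theta_1=\frac{\epsilon_u\epsilon_d}{16\pi^2}\sum_k r_2^k
\left[(r_3^k-r_2^k)\,n_d^2K_dI^d_k-(r_1^k-r_2^k)\,n_u^2K_uI^u_k\right],
\label{one}
\end{equation}
{\it where, with $q$ running over the three quarks of type $f$,}
\[
I^f_k=\int_0^\infty\frac{p^2\,dp}{(p+m_k^2)\prod_q(p+m_q^2)} .
\]
{\it In particular $|\bar\theta_1|<2\times10^{-11}$ whenever $m_k\ge m_t$,
$v_2\ge100$ GeV and $v_1,v_3\ge10$ GeV.}

For the proof we use Feynman gauge. Neutral exchanges give real $\delta M_d$ and
real $P^\dagger\delta M_uP$. The $W$ loop does not flip chirality, and
wave-function corrections are Hermitian. Tadpoles shift the vacuum, which has no
effect by (\ref{det}). There remain the charged scalars, which give
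\begin{gather*}
\delta M_d=\frac1{16\pi^2}\sum_kA_u\,g_k(H_u)\,A_dM_d,\qquad
\delta M_u=\frac1{16\pi^2}\sum_kA_d\,g_k(H_d)\,A_uM_u,\\
g_k(x)=\int_0^\infty\frac{x\,p\,dp}{(p+x)(p+m_k^2)} .
\end{gather*}
Here $H_u=P\hat H_uP^\dagger$, the matrices $A_f$ are those of state $k$, and
the integral is regulated. We need the imaginary parts of
${\rm Tr}[A_dA_ug_k(H_u)]$ and ${\rm Tr}[A_uA_dg_k(H_d)]$. The entries 31 and 32
of $g_k(H_u)$ are $i$ times those of the real matrix $g_k(\hat H_u)$. By
(\ref{A}), the two imaginary parts are therefore
\[
r_2(r_1-r_2)\,\epsilon_d\;g_k(\hat H_u)_{32}\qquad\text{and}\qquad
-r_2(r_3-r_2)\,\epsilon_u\;g_k(H_d)_{31}.
\]
Both vanish for the Goldstone boson, whose $r_a$ are equal.

For a $3\times3$ matrix, $g_k(H)$ is a quadratic polynomial in $H$. Its leading
coefficient is the second divided difference of $g_k$ at the eigenvalues, which
is $-I_k^f$. Because $(\hat H_u)_{32}=(H_d)_{31}=0$, only this coefficient
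contributes, and the divergence drops out:
\[
g_k(\hat H_u)_{32}=-I^u_k\,\epsilon_un_u^2K_u,\qquad
g_k(H_d)_{31}=-I^d_k\,\epsilon_dn_d^2K_d .
\]
This gives (\ref{one}).

For the bound, use $p/(p+m_q^2)\le1$ for the two lighter quarks. If
$m_k\ge m_t$, then
\[
n_u^2I^u_k\le1,\qquad
n_d^2I^d_k\le\frac{m_b^2\ln(m_t^2/m_b^2)}{m_t^2-m_b^2}<2.4\times10^{-3}.
\]
The vectors $w^k$ are orthonormal, so for $a=1,3$ the Cauchy--Schwarz inequality
gives
\[
\sum_k|r_2^k(r_a^k-r_2^k)|\le v_2^{-1}\,(v_a^{-2}+v_2^{-2})^{1/2}.
\]
Inserting (\ref{num}) completes the proof. For the typical values
\begin{equation}
(v_1,v_2,v_3)=(72,\,150,\,51)\ {\rm GeV}
\label{bench}
\end{equation}
the same inequalities give $|\bar\theta_1|<2\times10^{-12}$.

4) The flavour suppression persists to all orders. We use spurion reasoning of
the kind applied to the Standard Model in \cite{EG}. Define $\bar\theta$ in the
five-flavour theory obtained by integrating out the top quark, $W$, $Z$ and the
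scalars. Put $z=y_{2b}/y_{3b}$ and $k_f=(x^fx^{fT})_{12}$.

{\it To all orders of perturbation theory,}
\begin{equation}
\bar\theta=y_{1t}\,z\,(k_uG_u+k_dG_d),
\label{all}
\end{equation}
{\it where $G_{u,d}$ vanish at tree level and are power series, without negative
powers, in $y_{1t}$, $z$, $y_{3b}^2$ and the entries of $x^fx^{fT}$.}

In the matching, all quark Yukawa couplings except $y_{3t}$ are treated as
insertions, so every diagram is polynomial in them. An internal $u_{Rj}$ or
$d_{Rj}$ line joins two Yukawa vertices and gives $x^fx^{fT}$. An internal $b_R$
line gives $y_{3b}^2$ times $1$, $z$ or $z^2$. An external right-handed line
keeps its flavour until it meets its first Yukawa vertex. The effective light
mass matrices therefore have the form
\[
m_u^{\rm eff}=\Xi_u\,x^u,\qquad
m_d^{\rm eff}=\big(\,\Xi_d\,x^d\ \big|\ y_{3b}\,\xi\,\big),
\]
where the $2\times2$ matrix $\Xi_u$, the $3\times2$ matrix $\Xi_d$ and the column
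$\xi$ are series in the stated variables. The real factor
$y_{3b}\det x^u\det x^d$ comes out of the determinants, and what remains has a
non-zero constant term. Its phase is thus a series in the same variables. So is
the direct correction to the $G\tilde G$ term, while the Hermitian kinetic terms
give no phase. Hence $\bar\theta$ is such a series.

Now consider three changes of sign.

(a) $\phi_3\to-\phi_3$ reverses $y_{1t}$ and exchanges the two vacua. CP
exchanges them again and reverses $\bar\theta$. So $\bar\theta$ is odd in
$y_{1t}$.

(b) Changing the signs of $Q_3$, $t_R$ and $b_R$ reverses $y_{1t}$ and $z$. It
leaves $\bar\theta$ unchanged, so $\bar\theta$ is odd in $z$.

(c) $Q_1\to-Q_1$ reverses $y_{1t}$, $k_u$ and $k_d$. It changes the QCD angle by
$2\pi$, so $\bar\theta$ is odd under $(k_u,k_d)\to(-k_u,-k_d)$.

Every term of the series thus contains $y_{1t}$, $z$, and $k_u$ or $k_d$, which
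proves (\ref{all}).

For (\ref{bench}) we have $|y_{1t}|\simeq0.011$, $|z|\simeq0.087$,
$|k_u|\simeq1.3\times10^{-6}$ and $|k_d|\simeq5\times10^{-8}$. The flavour factor
is then $1.3\times10^{-9}$. The argument does not bound $G_{u,d}$. With the usual
estimate of $1/16\pi^2$ per loop, the two-loop term is about $5\times10^{-14}$,
more than three orders of magnitude below the limit.

The same three changes of sign apply to the CP-odd coefficient of any other
operator without quark fields, such as the electron dipole moment or
$\sigma$--$\eta$ mixing. There $y_{2b}$ and $y_{3b}$ enter polynomially, so each
term carries $y_{1t}y_{2b}y_{3b}k_f\lesssim5\times10^{-13}$.

5) The third doublet is necessary.

{\it Take two doublets with real couplings and a diagonal abelian symmetry,
possibly broken by a real soft term. There is no open set of parameters on
which, at tree level, all physical scalars are massive, the bosonic sector
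conserves CP, and the CKM matrix violates it.}

A complex CKM matrix requires a complex vacuum. Let $n$ be the order of the
charge of $\phi_1^\dagger\phi_2$. If $n\ge3$ or $n=\infty$, the phase enters only
the soft term. The vacuum is then real, or there is a massless scalar, as noted
in \cite{FS}. If $n=2$ and there is no soft term, a complex vacuum has phase
$\pi/2$. It is invariant under CP followed by a group element. This is a
symmetry of the whole Lagrangian, so the CKM matrix conserves CP.

In the remaining cases, suppose some CP transformation preserves both the
potential and the complex vacuum. Its product with the ordinary CP is a unitary
symmetry of the potential that moves the vacuum. It therefore acts as a
non-trivial rotation on $\vec B=\phi^\dagger\vec\tau\phi$, where $\vec\tau$ are
the Pauli matrices acting on the doublet label. This rotation must fix the
coefficient vectors of $\vec B$ and of $(\phi^\dagger\phi)\vec B$ in the
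potential. For generic parameters these two vectors are not parallel, which is a
contradiction.

6) The model can be tested. The following are order-of-magnitude estimates, for
the values (\ref{bench}).

(i) The heavy doublet generates $(\bar s_Rd_L)(\bar s_Ld_R)$ with coefficient
\[
\left(\frac{v_{12}\,\chi_d}{v_1v_2}\right)^2\frac{m_dm_s}{M^2}\simeq\frac{10^{-9}}{M^2}.
\]
By (\ref{entries}) its phase relative to the kaon decay amplitude is only about
$10^{-3}$. The limits from $\Delta m_K$ and $\epsilon_K$ \cite{INP} are then met
for $M$ above about 1 TeV.

(ii) The light charged scalar couples to $\bar d_Lt_R$ through the second term
of (\ref{light}). This shifts $B_d$ mixing by an amount proportional to
$\epsilon_u/|V_{td}|\simeq0.4$, which does not disappear at large $\tan\beta$. It
is of order ten per cent for a mass of a few hundred GeV. The same coupling
gives the $d$ quark a dipole moment of order $10^{-28}\,e\,$cm, a hundred times
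below the neutron limit \cite{nEDM}.

(iii) As in the two-doublet case \cite{MY}, the light charged scalar lowers the
rate of $h\to\gamma\gamma$ by about ten per cent when $h$ has Standard Model
couplings at tree level.

Finally, we state what has not been done. We have made no global fit to collider
and flavour data, which constrain the light scalars strongly. The ten Yukawa
parameters are fitted to ten observables, so the model fixes the flavour
structure of the scalar couplings but predicts neither the quark masses nor
$\gamma$. The two vacua (\ref{vev}) lead to domain walls. If these must be
removed, one can follow \cite{Wu} and add a soft term
$i\omega(\phi_1^\dagger\phi_3-{\rm H.c.})$. It splits the vacuum energies by
$4\omega v_1v_3$ and leaves (\ref{det}) unchanged. For a wall tension of order
$v^3$, a value as small as $\omega\sim10^{-16}v^2$ should remove the walls long
before nucleosynthesis, with no effect in the laboratory.

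\end{document}
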